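\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{construction}}
\newtheorem*{thmB}{Theorem \ref{basis}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\q}{{\protect\underline{\mathsf{q}}}}
\newcommand{\vac}{\boldsymbol{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}(L)_t}
\newcommand{\ha}{\mathsf{a}}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

\title[Higher level vertex operators and words in two letters]{Higher level vertex operators for $\Uq$\\ and words in two letters}
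\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of S. Ko\v{z}i\'{c} on graded nonlocal $\q$-vertex algebras: the construction theorem, and the basis theorem for the algebras $V_{c,1}$, $c\geq 1$, attached to $\Uq$. After one scalar operator $u$ is adjoined, the $\q$-derivative becomes a twisted commutator. We show that $u$ and the level $c$ quantum current $x$ generate an associative algebra whose only defining relation is $x^{c+1}=0$. The basis is then obtained by counting words.
\end{abstract}

\maketitle

\section*{Introduction}

On an integrable highest weight $\widehat{\mathfrak{sl}}_2$-module of level $c$, the $(c+1)$st power of a root current vanishes, as J. Lepowsky and M. Primc showed in \cite{LP}. J. Ding and T. Miwa \cite{DM} proved that the current $x(z)=x^+(z)$ of $\Uq$ obeys the deformed relation
$$x(z)x(zq^2)\cdots x(zq^{2c})=0.$$
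To give this relation a vertex algebraic meaning, S. Ko\v{z}i\'{c} \cite{K3} introduced graded nonlocal $\q$-vertex algebras, building on his level one results \cite{K2} and on the work of B. Bakalov and V. G. Kac \cite{BK} and H.-S. Li \cite{Li1}. His paper has two main theorems, a general construction and a combinatorial basis. Here we prove both in full generality by a shorter route, without using any result of \cite{K3}. Statement numbers for \cite{K3} refer to its arXiv version.

Section \ref{prelim} contains our only input from representation theory, the explicit formula for $x(z)$, together with its normal ordering.

Section \ref{general} deals with the space $\E=\Hom(L,L((z)))\otimes\F[t]$, where $L$ is any vector space over a field $\F\supseteq\mathbb{C}(\q)$. We prove \cite[Theorem 2.14]{K3}:

\begin{thmA}
Among the graded nonlocal $\q$-vertex algebras in $\E$ which contain a given quasi-commutative set $\mathcal{S}$, there is a smallest one. If the elements of $\mathcal{S}$ are homogeneous, it is spanned by the vectors $(a_1)_{r_1}\cdots(a_k)_{r_k}\vac$ with $k\geq 0$, $a_j\in\mathcal{S}$ and $r_j<0$.
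\end{thmA}

The idea is to enlarge $\mathcal{S}$ by the scalar operator $u=(\q-1)^{-1}z^{-1}\otimes t$. The product $ab=a_{-1}b$ is associative, and on elements of degree $\alpha$ in $t$ the $\q$-derivative, multiplied by $t$, is
$$Da=ua-\q^{\alpha}au.$$
This identity replaces the lemmas of \cite{K3} which exchange $\q$-derivatives with limits, and it reduces the associativity axiom to the Leibniz rule. Zorn's lemma is not needed.

In Section \ref{sl2} we take $L=L(\Lambda_0)^{\otimes c}$ and $\q=q^2$. Let $V_{c,1}$ be generated by $x=x(z)\otimes t$, and let $x_m(z,t)=x^m$ be the quasi-particle of charge $m$. We prove \cite[Theorem 3.10]{K3}:

\begin{thmB}
The vectors $x_{m_1}(z,t)_{r_1}\cdots x_{m_k}(z,t)_{r_k}\vac$ with $k\geq 0$, $1\leq m_j\leq c$, $r_1,\ldots,r_{k-1}\leq -2$ and $r_k\leq -1$ are a basis of $V_{c,1}$.
\end{thmB}

The only earlier proof for general $c$ that we know of is the original one. It combines a straightening procedure with results of \cite{K1} on principal subspaces, G. Georgiev's projection \cite{G} and Y. Koyama's operators \cite{Koy}. We use none of these. Instead, we read off from the normal ordering formula that $x$ and $u$ generate the algebra
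$$\F\langle x,u\rangle/(x^{c+1}).$$
The leading words of the proposed basis vectors are the nonzero words which do not begin with $u$. On the other hand, $V_{c,1}$ has an evident spanning set indexed by the nonzero words which do not end with $u$. Reading words backwards finishes the proof. The linear independence at $t=1$ and the character formula, \cite[Corollary 3.11 and Theorem 3.13]{K3}, follow at once.

Several ingredients are borrowed. Clearing poles by a polynomial in order to multiply fields is Li's method \cite{Li1,Li2}. The passage from an algebra with a derivation to a vertex algebra goes back to R. E. Borcherds \cite{B}; see \cite{BK} for the noncommutative case. Making a twisted derivation inner by adjoining an element is the idea behind Ore extensions, and the accompanying Leibniz rule is standard (cf. \cite{Go}). The normal ordering and the proof that $x^{c+1}=0$ are those of Ding and Miwa. Finally, the associativity of $a_{-1}b$ appears in \cite[Remark 2.15]{K3} as a consequence of the construction theorem, and \cite{K3} already uses leading terms and distinguishes products of currents by their arguments.

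\section{Preliminaries}\label{prelim}

\subsection{Quantum calculus}
Throughout, $\q$ is transcendental over $\mathbb{C}$ and $\F$ is a field containing $\mathbb{C}(\q)$. For integers $0\leq l\leq m$ write
$$[m]_\q=\frac{\q^m-1}{\q-1},\qquad [m]_\q!=[1]_\q\cdots[m]_\q,\qquad \gauss{m}{l}=\frac{[m]_\q!}{[l]_\q!\,[m-l]_\q!}.$$
The $\q$-binomial theorem (see \cite{KC}) states that
\begin{equation}\label{binomial}
(z_0+z_2)^m=\sum_{l=0}^m\gauss{m}{l}z_0^{m-l}z_2^l\qquad\text{if }z_2z_0=\q z_0z_2.
\end{equation}
Noncommuting variables occur only here and in axiom \eqref{assoc} and its verification.

\subsection{Representations of \texorpdfstring{$\Uq$}{Uq(sl2)}}\label{reps}
In this subsection $\F=\mathbb{C}(q^{1/2})$, $\q=q^2$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. Fix $c\geq 1$. The Frenkel--Jing realization \cite{FJ} identifies $L=L(\Lambda_0)^{\otimes c}$ with the commutative algebra
$$L=\F\big[\,\ha_l(-r),\ e_l^{\pm1}\ :\ 1\leq l\leq c,\ r\geq 1\,\big].$$
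The index $l$ labels the tensor factor, and $1\in L$ is the highest weight vector. Put
$$\ha_l(r)=\frac{[2r][r]}{r}\frac{\partial}{\partial \ha_l(-r)}\quad(r\geq 1),\qquad \partial_l=2e_l\frac{\partial}{\partial e_l}.$$
The currents $x^+(z)$ and $\phi(z)$ act on the $l$th factor by
\begin{align*}
x^{(l)}(z)&=e_l\exp\Big(\sum_{r\geq1}\frac{q^{-r/2}}{[r]}\ha_l(-r)z^r\Big)\exp\Big(-\sum_{r\geq1}\frac{q^{-r/2}}{[r]}\ha_l(r)z^{-r}\Big)z^{\partial_l},\\
\phi^{(l)}(z)&=\exp\Big(-(q-q^{-1})\sum_{r\geq1}\ha_l(-r)z^r\Big)q^{-\partial_l}.
\end{align*}
Through the Drinfeld coproduct (see \cite{DM}), $x^+(z)$ acts on $L$ by
\begin{equation}\label{current}
x(z)=\sum_{l=1}^c\phi^{(1)}(zq^{1/2})\phi^{(2)}(zq^{3/2})\cdots\phi^{(l-1)}(zq^{l-3/2})\,x^{(l)}(zq^{l-1}).
\end{equation}
This is the operator studied in \cite{K3}, and \eqref{current} may be taken as its definition.

The $l$th summand of \eqref{current} factors as $P_l(z)R_l(z)$. Here $P_l(z)$ is multiplication by
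\begin{equation}\label{P}
P_l(z)=e_l\exp\sum_{r\geq1}\Big(\frac{q^{r(l-3/2)}}{[r]}\ha_l(-r)-(q-q^{-1})\sum_{k<l}q^{r(k-1/2)}\ha_k(-r)\Big)z^r\in L[[z]].
\end{equation}
By Taylor's formula, the remaining factor $R_l(z)\colon L\to L[z^{\pm1}]$ is the algebra homomorphism
$$\ha_l(-r)\mapsto \ha_l(-r)-q^{-r(l-1/2)}\frac{[2r]}{r}z^{-r},\qquad e_l\mapsto\q^{l-1}z^2e_l,\qquad e_k\mapsto\q^{-1}e_k\quad(k<l),$$
which fixes the other generators.

\begin{pro}[cf. \cite{DM}]
We have
\begin{equation}\label{wick}
x(z_1)\cdots x(z_m)=\sum_{l_1,\ldots,l_m=1}^c\ \prod_{i<j}f_{l_il_j}(z_i,z_j)\ \prod_{i=1}^mP_{l_i}(z_i)\ \prod_{i=1}^mR_{l_i}(z_i),
\end{equation}
where, with the fraction expanded in nonnegative powers of $y/z$,
\begin{equation}\label{f}
f_{kl}(z,y)=\begin{cases}
(1-\q^{-1}y/z)/(1-\q y/z)&\text{if }k<l,\\
\q^{k-1}(z-y)(z-\q^{-1}y)&\text{if }k=l,\\
\q^{-1}&\text{if }k>l.
\end{cases}
\end{equation}
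\end{pro}

\begin{proof}
Apply the substitution $R_k(z)$ to the series $P_l(y)$. In the three cases, the factor $e_l$ is multiplied by $1$, $\q^{k-1}z^2$ and $\q^{-1}$ respectively, while the exponent increases by
$$\sum_{r\geq1}\frac{\q^r-\q^{-r}}{r}\Big(\frac yz\Big)^r,\qquad -\sum_{r\geq1}\frac{1+\q^{-r}}{r}\Big(\frac yz\Big)^r\qquad\text{and}\qquad 0.$$
Hence $R_k(z)P_l(y)=f_{kl}(z,y)P_l(y)R_k(z)$ as operators. Moving every $R$ to the right gives \eqref{wick}.
\end{proof}

\section{Graded nonlocal \texorpdfstring{$\q$}{q}-vertex algebras}\label{general}

\subsection{Definition}
The three definitions in this subsection are those of \cite{K3}.

\begin{defn}\label{axioms}
A \emph{graded nonlocal $\q$-vertex algebra} consists of an $\F$-vector space $V=\bigoplus_{\alpha\in\mathbb{Z}}V_{(\alpha)}$, a vector $\vac\in V$ and a linear map $a\mapsto Y(a,z_0)=\sum_{r\in\mathbb{Z}}a_rz_0^{-r-1}$ from $V$ to $(\End V)[[z_0^{\pm1}]]$. For all $a\in V_{(\alpha)}$ and $b,v\in V$ one requires that $a_rb=0$ for large $r$, that
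$$Y(\vac,z_0)=1_V,\qquad Y(a,z_0)\vac\in a+z_0V[[z_0]],\qquad a_rV_{(\beta)}\subseteq V_{(\alpha+\beta-r-1)},$$
and that
\begin{equation}\label{assoc}
Y(a,z_0+z_2)Y(b,z_2\q^\alpha)v=Y(Y(a,z_0)b,z_2)v\qquad\text{for }z_2z_0=\q z_0z_2.
\end{equation}
With powers of $z_0+z_2$ expanded in nonnegative powers of $z_2$, the last equality means
$$\sum_{r,s}a_r(b_sv)\,(z_2\q^\alpha)^{-s-1}(z_0+z_2)^{-r-1}=\sum_{r,s}(a_rb)_sv\,z_0^{-r-1}z_2^{-s-1}.$$
\end{defn}

Let $L$ be any vector space over $\F$ and let $\E=\Hom(L,L((z)))\otimes\F[t]$. An element $a=a(z)\otimes t^\alpha$ is \emph{homogeneous of weight $\alpha$}. Put $\vac=1_L\otimes1$, and define linear operators on $\E$ by
$$D\big(a(z)\otimes t^\alpha\big)=\frac{a(z\q)-a(z)}{(\q-1)z}\otimes t^{\alpha+1},\qquad D^{(n)}=\frac{D^n}{[n]_\q!}.$$

We call a series of operators \emph{regular} if it maps $L$ into
$$L((z_1,\ldots,z_m))=L[[z_1,\ldots,z_m]][z_1^{-1},\ldots,z_m^{-1}].$$
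In a regular series any variables may be set equal, and the result is again regular. We call $p\in\F[z]$ \emph{admissible} if $p(1)=1$ and $p(\q^n)\neq0$ for all integers $n\geq0$. To a sequence $w=(a_1,\ldots,a_m)$ of elements $a_i=a_i(z)\otimes t^{\alpha_i}$ and a polynomial $p$ we attach the series
\begin{align*}
w(z_1,\ldots,z_m)&=a_1(z_1)a_2(z_2\q^{\alpha_1})\cdots a_m(z_m\q^{\alpha_1+\cdots+\alpha_{m-1}}),\\
w_p(z_1,\ldots,z_m)&=\prod_{i<j}p(z_j/z_i)\cdot w(z_1,\ldots,z_m).
\end{align*}

\begin{defn}
The sequence $w$ is \emph{quasi-commutative} if $w_p$ is regular for some admissible $p$; we then say that $p$ \emph{clears} $w$. A sequence of arbitrary elements is quasi-commutative if this holds for every choice of their homogeneous components. A set is quasi-commutative if all finite sequences of its elements are.
\end{defn}

If $p$ clears $w$, put
$$\langle w\rangle=\langle a_1,\ldots,a_m\rangle=w_p(z,\ldots,z)\otimes t^{\alpha_1+\cdots+\alpha_m}\in\E.$$
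For the empty sequence this is $\vac$. If $p'$ is admissible, then $pp'$ also clears $w$, and it gives the same value because $p'(1)=1$. Therefore $\langle w\rangle$ does not depend on $p$, and finitely many quasi-commutative sequences can be cleared by one polynomial. In particular, quasi-commutativity is preserved by taking linear combinations in any one entry, and the bracket extends multilinearly.

The condition $p(\q^n)\neq0$ serves one purpose. If $p$ clears $w$ and $0\leq n_1\leq\cdots\leq n_m\leq n$ are integers, then $\tilde p(z)=\prod_{k=0}^np(z\q^k)/p(\q^k)$ is admissible and
\begin{equation}\label{shift}
\prod_{i<j}\tilde p(z_j/z_i)\cdot w(z_1\q^{n_1},\ldots,z_m\q^{n_m})\quad\text{is regular,}
\end{equation}
since this series is a Laurent polynomial times $w_p(z_1\q^{n_1},\ldots,z_m\q^{n_m})$. The cases $(n_1,n_2)=(1,1)$ and $(0,1)$ show that $(Da,b)$ is quasi-commutative whenever $(a,b)$ is. So the following makes sense.

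\begin{defn}\label{products}
For a quasi-commutative pair $(a,b)$ and $n\geq0$ let
$$a_{-n-1}b=\langle D^{(n)}a,b\rangle,\qquad a_nb=0.$$
A \emph{graded nonlocal $\q$-vertex algebra in $\E$} is a subspace, graded by weight and containing $\vac$, on which these products are defined and satisfy Definition \ref{axioms}.
\end{defn}

\subsection{Construction}

\begin{lem}\label{algebra}
Let $H\subseteq\E$ be a quasi-commutative set of homogeneous elements, and let $A(H)$ be the span of all $\langle w\rangle$, where $w$ is a finite sequence in $H$. Then $A(H)$ is quasi-commutative. The product $ab=\langle a,b\rangle$ makes it a graded associative algebra with unit $\vac$, in which $a_1\cdots a_m=\langle a_1,\ldots,a_m\rangle$ for $a_i\in H$.
\end{lem}

\begin{proof}
Let $w^1,\ldots,w^k$ be sequences in $H$ of lengths $m_1,\ldots,m_k$, and let $w$ be their concatenation. All the assertions follow once we show that $w'=(\langle w^1\rangle,\ldots,\langle w^k\rangle)$ is quasi-commutative and $\langle w'\rangle=\langle w\rangle$. An empty $w^i$ contributes the identity operator in weight zero, so it may be dropped.

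Choose $p$ which clears $w$ and all $w^i$. Let $\mathbf{z}_i$ be the block of $m_i$ variables belonging to $w^i$, and let $\beta_i$ be the total weight of $w^1,\ldots,w^{i-1}$. Then
$$w_p(\mathbf{z}_1,\ldots,\mathbf{z}_k)=\Big(\prod_{i<j}\ \prod_{\zeta\in\mathbf{z}_i,\ \zeta'\in\mathbf{z}_j}p(\zeta'/\zeta)\Big)\,w^1_p(\mathbf{z}_1\q^{\beta_1})\cdots w^k_p(\mathbf{z}_k\q^{\beta_k}).$$
The product of the $k$ regular series on the right maps $L$ into $L((\mathbf{z}_1))\cdots((\mathbf{z}_k))$. In that space we may replace all variables of each block $\mathbf{z}_i$ by a single variable $y_i$. Indeed, each resulting coefficient is a finite sum, and the substitution respects multiplication by Laurent polynomials. We obtain
$$\prod_{i<j}p(y_j/y_i)^{m_im_j}\cdot w'(y_1,\ldots,y_k).$$
This series is regular because $w_p$ is. Hence a power of $p$ clears $w'$, and setting all $y_i=z$ gives $\langle w'\rangle=\langle w\rangle$.
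\end{proof}

We now bring in the element
$$u=\frac{1_L}{(\q-1)z}\otimes t\in\E.$$

\begin{lem}\label{inner}
For $H$ as in Lemma \ref{algebra}, the set $H\cup\{u\}$ is quasi-commutative. If $a,b\in A(H\cup\{u\})$ and $a$ has weight $\alpha$, then
\begin{align}
Da&=ua-\q^\alpha au,\label{commutator}\\
D^{(s)}(ab)&=\sum_{l=0}^s\q^{\alpha(s-l)}(D^{(l)}a)(D^{(s-l)}b)\qquad\text{for }s\geq0.\label{leibniz}
\end{align}
\end{lem}

\begin{proof}
Inserting $u$ into a sequence multiplies its series by a scalar Laurent monomial and multiplies all later arguments by $\q$. So the first assertion follows from \eqref{shift}, with $n_j$ the number of copies of $u$ inserted before the $j$th entry. By the definition of the product,
$$ua=\frac{a(z\q)}{(\q-1)z}\otimes t^{\alpha+1},\qquad au=\frac{a(z)}{(\q-1)z\q^\alpha}\otimes t^{\alpha+1},$$
which gives \eqref{commutator}. For $b$ of weight $\beta$ we deduce
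$$D(ab)=uab-\q^{\alpha+\beta}abu=(Da)b+\q^\alpha a(Db).$$
Formula \eqref{leibniz} follows by induction on $s$, using $[l]_\q+\q^l[s+1-l]_\q=[s+1]_\q$.
\end{proof}

\begin{thm}\label{construction}
Let $\mathcal{S}\subseteq\E$ be quasi-commutative. Among the graded nonlocal $\q$-vertex algebras in $\E$ which contain $\mathcal{S}$, there is a smallest one, $V$. It is quasi-commutative. If the elements of $\mathcal{S}$ are homogeneous, then $V$ is spanned by the vectors $(a_1)_{r_1}\cdots(a_k)_{r_k}\vac$ with $k\geq0$, $a_j\in\mathcal{S}$ and $r_j<0$.
\end{thm}

\begin{proof}
Let $H$ be the set of homogeneous components of the elements of $\mathcal{S}$. Let $V$ be the unital subalgebra of $A(H\cup\{u\})$ generated by all $D^na$ with $a\in H$ and $n\geq0$. It is graded and quasi-commutative, and it is $D$-stable by \eqref{leibniz}. Thus for $a,b\in V$ we have
$$Y(a,z_0)b=\sum_{n\geq0}(D^{(n)}a)\,b\,z_0^n\in V[[z_0]].$$
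Since $D\vac=0$ and $D$ raises weight by one, all axioms other than \eqref{assoc} are immediate. By \eqref{binomial}, the coefficient of $z_0^rz_2^s$, $r,s\geq 0$, on the left of \eqref{assoc} is
$$\sum_{l=0}^s\q^{(\alpha+r)(s-l)}\gauss{r+l}{l}(D^{(r+l)}a)(D^{(s-l)}b)\,v.$$
On the right it is $D^{(s)}\big((D^{(r)}a)b\big)\,v$. These agree by \eqref{leibniz}, because $D^{(r)}a$ has weight $\alpha+r$ and $D^{(l)}D^{(r)}=\gauss{r+l}{l}D^{(r+l)}$.

By construction, $V$ is spanned by the vectors
$$(D^{(n_1)}a_1)\cdots(D^{(n_k)}a_k)=(a_1)_{-n_1-1}\cdots(a_k)_{-n_k-1}\vac,\qquad a_j\in H,\ n_j\geq0.$$
Any graded nonlocal $\q$-vertex algebra in $\E$ which contains $\mathcal{S}$ contains $H$, being graded. So it contains these vectors, and hence $V$.
\end{proof}

\section{Graded nonlocal \texorpdfstring{$\q$}{q}-vertex algebras for \texorpdfstring{$\Uq$}{Uq(sl2)}}\label{sl2}

\subsection{Quasi-particles}
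We return to the setting of Section \ref{reps} and write $x=x(z)\otimes t$. Let $w=w_0\cdots w_{d-1}$ be a word in the letters $x$ and $u$. Denote by $I(w)$ the set of positions $i$ with $w_i=x$, and by $n(w)$ the number of letters $u$. These two data determine $w$. We call $w$ \emph{reduced} if it does not contain $c+1$ consecutive letters $x$.

A \emph{coloring} of a finite set $I\subset\mathbb{Z}_{\geq0}$ is a map $\lambda\colon I\to\{1,\ldots,c\}$. For a coloring $\lambda$ put
$$F_\lambda=\prod_{\substack{i,j\in I\\ i<j}}f_{\lambda(i)\lambda(j)}(z\q^i,z\q^j),\qquad P_\lambda=\prod_{i\in I}P_{\lambda(i)}(z\q^i),\qquad R_\lambda=\prod_{i\in I}R_{\lambda(i)}(z\q^i).$$
Here the $f_{kl}$ are evaluated as rational functions. By \eqref{f}, for $i<j$ the value $f_{kl}(z\q^i,z\q^j)$ lies in $\F[z]$, and it vanishes exactly when $j=i+1$ and $k\leq l$. Therefore
\begin{equation}\label{decreasing}
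F_\lambda\neq0\quad\Longleftrightarrow\quad\lambda(i)>\lambda(i+1)\ \text{ whenever }i,i+1\in I.
\end{equation}

\begin{lem}\label{expansion}
The set $\{x,u\}$ is quasi-commutative. In the algebra $A=A(\{x,u\})$, a word $w$ of length $d$ equals
\begin{equation}\label{word}
\kappa_w\,z^{-n(w)}\sum_\lambda F_\lambda P_\lambda R_\lambda\otimes t^d,
\end{equation}
where $\kappa_w\in\F$ is nonzero and $\lambda$ runs over the colorings of $I(w)$.
\end{lem}

\begin{proof}
Both letters have weight one. So the series attached to $w$ is
$$\prod_{\substack{0\leq i<d\\ i\notin I(w)}}\frac{1}{(\q-1)z_i\q^i}\cdot\prod_{i\in I(w)}x(z_i\q^i),$$
with the currents in order of increasing $i$. Expand it by \eqref{wick}. The normally ordered products $P\cdots P\,R\cdots R$ are regular, and the coefficients $f$ contribute only the denominators $1-\q^{j-i+1}z_j/z_i$ with $i<j$. Hence the admissible polynomial $p(z)=\prod_{k=1}^d(1-\q^kz)/(1-\q^k)$ clears $w$. Now set all $z_i=z$. None of these denominators vanishes and $p(1)=1$, so we get \eqref{word}.
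\end{proof}

Theorem \ref{construction} now applies to $\mathcal{S}=\{x\}$ and defines $V_{c,1}$. By its proof, $V_{c,1}$ is the unital subalgebra of $A$ generated by the $D^nx$, $n\geq 0$. The \emph{quasi-particle of charge $m$} is
$$x_m(z,t)=\underbrace{x_{-1}\cdots x_{-1}}_m\vac=x^m.$$
Let $\ev\colon\E\to L((z))$ be the linear map $a(z)\otimes t^\alpha\mapsto a(z)1$. It sets $t=1$ and evaluates on the highest weight vector.

\begin{pro}\label{presentation}
We have $x^{c+1}=0$, and the images of the reduced words under $\ev$ are linearly independent. Consequently, the reduced words are a basis of $A\cong\F\langle x,u\rangle/(x^{c+1})$, and $\ev$ is injective on $A$.
\end{pro}

\begin{proof}
A run of consecutive integers has a strictly decreasing coloring if and only if its length is at most $c$. By \eqref{decreasing}, the set $I(w)$ therefore has a coloring with $F_\lambda\neq0$ if and only if $w$ is reduced. In particular, \eqref{word} gives $x^{c+1}=0$.

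Next we show that the nonzero vectors $P_\lambda\in L((z))$, for all colorings of all finite sets $I$, are linearly independent over $\F((z))$. Let $h_l$ be the coefficient of $z$ in the exponent in \eqref{P}. The passage from $\ha_1(-1),\ldots,\ha_c(-1)$ to $h_1,\ldots,h_c$ is triangular with nonzero diagonal, so we may use the $h_l$ in place of the $\ha_l(-1)$ as generators of $L$. Then
$$\frac{\partial}{\partial h_l}P_\lambda=\Big(z\sum_{i\in\lambda^{-1}(l)}\q^i\Big)P_\lambda,\qquad l=1,\ldots,c.$$
As $\q$ is transcendental, these eigenvalues determine the sets $\lambda^{-1}(l)$, and hence $I$ and $\lambda$. Thus the $P_\lambda$ are joint eigenvectors of $\F((z))$-linear operators with distinct joint eigenvalues, and so they are independent.

Now suppose that $\sum_w\gamma_w\ev(w)=0$, a finite sum over reduced words with $\gamma_w\in\F$. Fix one of the sets $I=I(w)$ and a coloring $\lambda$ of $I$ with $F_\lambda\neq0$. Every $R_l(z)$ fixes $1$. So by \eqref{word}, comparing coefficients of $P_\lambda$ gives
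$$F_\lambda\sum_{w\,:\,I(w)=I}\gamma_w\kappa_wz^{-n(w)}=0.$$
The words in this sum have distinct values of $n(w)$, so their coefficients $\gamma_w$ vanish.
\end{proof}

\subsection{Basis for \texorpdfstring{$V_{c,1}$}{Vc1}}
Let $\mathcal{B}_{c,1}$ be the family of vectors
\begin{equation}\label{B}
\begin{gathered}
b=x_{m_1}(z,t)_{r_1}\cdots x_{m_k}(z,t)_{r_k}\vac,\\
k\geq0,\qquad 1\leq m_j\leq c,\qquad r_1,\ldots,r_{k-1}\leq-2,\qquad r_k\leq-1.
\end{gathered}
\end{equation}

\begin{thm}\label{basis}
For every $c\geq1$, the family $\mathcal{B}_{c,1}$ is a basis of $V_{c,1}$.
\end{thm}

\begin{proof}
With $n_j=-r_j-1$, the vector \eqref{B} is
$$b=D^{(n_1)}(x^{m_1})\cdots D^{(n_k)}(x^{m_k}).$$
Attach to it the word $\bar b=x^{m_1}u^{n_1}\cdots x^{m_k}u^{n_k}$, whose length is the weight of $b$. The conditions in \eqref{B} say exactly that $\bar b$ runs once through the reduced words which do not begin with $u$, the empty word included.

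Order the words of each length lexicographically, with $x>u$. By \eqref{commutator}, $D^n(x^m)$ is a linear combination of the words $u^jx^mu^{n-j}$. The largest of them is $x^mu^n$, and its coefficient is $(-1)^n\q^{mn+n(n-1)/2}$. Hence $b$ is a nonzero multiple of $\bar b$ plus a combination of smaller words. By Proposition \ref{presentation}, the words that are not reduced vanish and the reduced ones are independent. It follows that $\mathcal{B}_{c,1}$ is linearly independent.

It remains to bound the dimensions. Let $X$ be left multiplication by $x$, and let $W\subseteq V_{c,1}$ be the span of all words in the operators $X$ and $D$ applied to $\vac$. If $a\in V_{c,1}$ has weight $\alpha$ and $aW\subseteq W$, then also $(Da)W\subseteq W$, because
$$(Da)v=D(av)-\q^\alpha a(Dv).$$
Starting from $a=x$, we see that $W$ is stable under left multiplication by all the generators $D^nx$ of $V_{c,1}$. Since $\vac\in W$, we get $W=V_{c,1}$.

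Both $X$ and $D$ raise weight by one, and we have $X^{c+1}=0$ and $D\vac=0$. So $\dim(V_{c,1})_{(d)}$ is at most the number of reduced words of length $d$ which do not end with $u$. Reversing the words shows that this is the number of members of $\mathcal{B}_{c,1}$ of weight $d$. Being independent, these members form a basis of $(V_{c,1})_{(d)}$.
\end{proof}

The injectivity of $\ev$ gives \cite[Corollary 3.11]{K3} in a slightly stronger form.

\begin{kor}
The operators $b|_{t=1}$, $b\in\mathcal{B}_{c,1}$, are linearly independent, and so are their values on the highest weight vector $1\in L$.
\end{kor}

\subsection{Character formula}
Following \cite{K3}, give the basis vector \eqref{B} the degree $\deg_\q b=-\sum_{j=1}^kjr_j$, and put $\ch_\q V_{c,1}=\sum_{b\in\mathcal{B}_{c,1}}q^{\deg_\q b}$. In this subsection $q$ is only a formal counting variable.

\begin{kor}
For every $c\geq1$,
$$\ch_\q V_{c,1}=\sum_{k\geq0}\frac{c^kq^{k^2}}{(1-q)(1-q^2)\cdots(1-q^k)}.$$
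\end{kor}

\begin{proof}
The vacuum contributes $1$. For $k\geq1$ there are $c^k$ choices of charges, and summing over the $r_j$ gives
$$\frac{q^k}{1-q^k}\prod_{j=1}^{k-1}\frac{q^{2j}}{1-q^j}=\frac{q^{k^2}}{(1-q)\cdots(1-q^k)}.$$
Summing over $k$ proves the formula.
\end{proof}

\end{document}
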